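\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\on}{\overline{\nabla}}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fact}[thm]{Fact}
\newtheorem{assumption}[thm]{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\title{Nonlocal Wasserstein Distance: Sharp Asymptotics in the Local Limit}
\author{Claude}
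\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Slep\v{c}ev and Warren showed that the rescaled nonlocal Wasserstein distance with a jump kernel of range $\eps$ converges to $W_2$ on compact domains, with error terms of order $\sqrt\eps$. We find the exact order of the error for every interpolation function. Our estimates hold for all measures with finite second moment, under a hypothesis which is also necessary. The order is $\eps$ for the arithmetic mean and $\eps\log(1/\eps)$ for the logarithmic, geometric and harmonic means, and it is never worse than $\eps^{2/3}$. For smooth means we compute the optimal constant in front of $\eps\log(1/\eps)$, and with it the Gromov--Hausdorff distance up to $O(\eps)$. We also give a sharp integral test for whether a Dirac mass can move when the kernel is a logarithmic perturbation of $|z|^{-d}$, a case which had been left open.
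\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and Summary of Results}

This paper determines how far transport by short jumps is from classical optimal transport. By the formula of Benamou and Brenier \cite{BB}, $W_2^2$ is the least kinetic energy of a solution of the continuity equation with given endpoints. Erbar \cite{Erbar} introduced a counterpart in which mass moves by jumps. Formally,
\[
\cW_{\eta,\theta}^2(\mu,\nu)=\inf\frac12\int_0^1\!\iint v_t(x,y)^2\,\theta(\rho_t(x),\rho_t(y))\,\eta(|x-y|)\,dx\,dy\,dt,
\]
where $\rho_0=\mu$, $\rho_1=\nu$, $v_t$ is antisymmetric, and
\[
\partial_t\rho_t(x)+\int v_t(x,y)\,\theta(\rho_t(x),\rho_t(y))\,\eta(|x-y|)\,dy=0 .
\]
Here $\eta$ is a radial kernel supported in the unit ball of $\R^d$, and the \emph{interpolation function} $\theta$ is a concave mean. Assumptions \ref{as:eta} and \ref{as:theta} below are in force throughout. Put $M_p=\int|z|^p\eta(|z|)\,dz$, $\eta_\eps=\eps^{-d}\eta(\cdot/\eps)$ and
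\[
\cD_\eps:=\eps\sqrt{\frac{M_2}{2d}}\;\cW_{\eta_\eps,\theta}.
\]
Slep\v{c}ev and Warren \cite[Theorem 1.3]{SW} proved that, for $\eps\le1$,
\begin{equation}\label{eq:SW}
\cD_\eps\le(1+\sqrt\eps)^2W_2+C\sqrt\eps,\qquad W_2^2\le\cD_\eps^2+C_R\sqrt\eps .
\end{equation}
Their first inequality assumes that $\eta$ is integrable and $\theta(1,0)>0$, or that $\eta(r)\ge cr^{-d-s}$ near $0$ for some $s>0$. The second is for measures supported in a set of radius $R$.

Some hypothesis is needed for an upper bound, because a Dirac mass may be unable to move. Let $\fm$ be the uniform probability measure on $B(0,1/4)$. We shall use only the \emph{expel condition}
\begin{equation}\tag{E}\label{E}
\cW_{\eta,\theta}(\delta_0,\fm)<\infty .
\end{equation}
By \cite[Proposition 1.1]{SW}, this fails if $\eta$ is integrable and $\theta(1,0)=0$. Non-integrable kernels without algebraic blow-up were left open there. Our first result locates the threshold in that range, for every $\theta$.

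\begin{prop}\label{prop:expel}
Let $\ell:[1,\infty)\to(0,\infty)$ be nondecreasing with $\sup_u\ell(2u)/\ell(u)<\infty$, and set
\[
H(u)=\int_0^us^2\,\theta(1,e^{-s})\,ds,\qquad I=\int_1^\infty\frac{du}{\sqrt{\ell(u)H(u)}} .
\]
\begin{enumerate}[(i)]
\item If $I<\infty$ and $\eta(r)\ge c\,r^{-d}\ell(\log\frac1r)$ for small $r$, with $c>0$, then \eqref{E} holds and $\inf_{\nu\perp\delta_0}\cW_{\eta,\theta}(\delta_0,\nu)=0$.
\item If $I=\infty$ and $\eta(r)\le C\,r^{-d}\ell(\log\frac1r)$ for small $r$, then $\cW_{\eta,\theta}(\delta_0,\nu)=\infty$ for every probability measure $\nu\ne\delta_0$.
\end{enumerate}
\end{prop}

For the logarithmic mean $H(u)\asymp u^2$, so a kernel comparable to $r^{-d}(\log\log\frac1r)^a$ near $0$ satisfies \eqref{E} exactly when $a>2$. For the geometric and harmonic means $H\asymp1$, and a kernel comparable to $r^{-d}(\log\frac1r)^a$ satisfies \eqref{E} exactly when $a>2$. In particular, non-integrability is not sufficient. Taking $\ell(u)=u^3$ shows that algebraic blow-up implies \eqref{E}. So does $\theta(1,0)>0$, by Lemma \ref{lem:crude}. We prove Proposition \ref{prop:expel} in Section \ref{sec:expel}.

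\medskip
We turn to the comparison with $W_2$. Its order is governed by the gap between $\theta$ and the arithmetic mean near the diagonal. Define
\begin{gather*}
\omega(r)=1-\theta(1+r,1-r)\quad(|r|\le1),\\
h(t)=\min_{s\ge1}\Big\{\frac{s^2}{t^2}+\omega\Big(\frac1s\Big)\Big\}\quad(t\ge1),\qquad F(L)=1+\int_1^{1+L}h(t)\,dt .
\end{gather*}

\begin{thm}\label{thm:rate}
There are $c,C>0$, depending only on $d,\eta,\theta$, such that the following holds for all $\eps>0$.
\begin{enumerate}[(i)]
\item For all $\mu,\nu\in\cP_2(\R^d)$,
\[
W_2(\mu,\nu)\le\cD_\eps(\mu,\nu)+C\eps .
\]
For some pair $\mu,\nu$ one has $W_2(\mu,\nu)\ge\cD_\eps(\mu,\nu)+c\eps$.
\item If \eqref{E} holds, then for all $\mu,\nu\in\cP_2(\R^d)$,
\[
\cD_\eps(\mu,\nu)\le W_2(\mu,\nu)+C\eps\,F\big(W_2(\mu,\nu)/\eps\big).
\]
If \eqref{E} fails, then $\cD_\eps$ is infinite on a pair of measures supported in a ball of radius $\eps/4$.
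\item If $|x-y|\ge\eps$, then
\[
\cD_\eps(\delta_x,\delta_y)\ge|x-y|+c\,\eps\,F(|x-y|/\eps).
\]
\end{enumerate}
\end{thm}

Thus under \eqref{E} the uniform error on a ball has exact order $\eps F(1/\eps)$. By Lemma \ref{lem:h} this order is
\[
\begin{cases}
\eps&\text{if }\omega(r)=O(|r|^p)\text{ with }p>2,\text{ as for the arithmetic mean},\\
\eps\log(1/\eps)&\text{if }\omega(r)\asymp r^2,\\
\eps^{2p/(p+2)}&\text{if }\omega(r)\asymp|r|^p\text{ with }1<p<2,
\end{cases}
\]
and it is always $O(\eps^{2/3})$. Since $\omega(r)=|r|^p$ is admissible for every $p>1$, no exponent above $2/3$ is valid for all $\theta$.

For smooth means we identify the leading term. Suppose that
\begin{equation}\label{eq:smooth}
\omega(r)=\kappa r^2+O(|r|^3).
\end{equation}
The arithmetic, logarithmic, geometric and harmonic means have $\kappa=0,\frac13,\frac12,1$ respectively.

\begin{thm}\label{thm:constant}
Assume \eqref{E} and \eqref{eq:smooth}, and let
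\[
c_*=\frac{d-1+\sqrt3}{2}\sqrt{\frac{\kappa M_4}{(d+2)M_2}} .
\]
There is $C=C(d,\eta,\theta)$ such that, for all $\eps>0$ and $\mu,\nu\in\cP_2(\R^d)$,
\[
-C\eps\le\cD_\eps(\mu,\nu)-W_2(\mu,\nu)\le c_*\,\eps\log\Big(1+\frac{W_2(\mu,\nu)}{\eps}\Big)+C\eps .
\]
The constant $c_*$ is optimal: for all $x,y\in\R^d$,
\[
\Big|\cD_\eps(\delta_x,\delta_y)-|x-y|-c_*\,\eps\log\Big(1+\frac{|x-y|}{\eps}\Big)\Big|\le C\eps .
\]
\end{thm}

\begin{cor}\label{cor:GH}
Assume \eqref{E}, and let $X\subset\R^d$ be compact with diameter $R\ge\eps$. The Gromov--Hausdorff distance between $(\cP(X),\cD_\eps)$ and $(\cP(X),W_2)$ is comparable to $\eps F(R/\eps)$. Under \eqref{eq:smooth} it equals
\[
\tfrac12c_*\,\eps\log(1+R/\eps)+O(\eps).
\]
\end{cor}

As in \cite{SW}, curves may leave $X$ here. The upper bounds are proved in Section \ref{sec:upper} and the lower bounds in Section \ref{sec:HJ}, which ends with the proofs of the three statements above. We keep the assumption of \cite{SW} that the kernel has bounded support. For kernels outside the reach of Proposition \ref{prop:expel} and the cases mentioned around it, we do not give an explicit test for \eqref{E}.

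The function $F$ has the following heuristic meaning. Take $\eps=1$. A bump of width $s$ travelling at unit speed has excess action about $\omega(1/s)$ per unit time, because neighbouring densities differ by a factor of about $1+1/s$. Reaching width $s$ by time $t$ costs about $s^2/t^2$ per unit time. The function $h$ is the best compromise.

\subsection{Related work}

\subsubsection{Nonlocal Wasserstein distances}
The closest work is \cite{SW}, and we know of no earlier improvement of \eqref{eq:SW}. Three ideas are taken from that paper: a local flow becomes an exact nonlocal flow after convolution with a kernel built from $\eta$; upper bounds reduce to Dirac masses by disintegration; and lower bounds come from smoothed solutions of the Hamilton--Jacobi equation. In \cite{SW} the smoothing has the fixed scale $\sqrt\eps$. We let the scale vary in time and use second-order cancellations. The matching lower bounds rest on an uncertainty principle for the defect $\omega$ (Lemma \ref{lem:unc}). Later work on these distances includes \cite{Warren,CDH}. The notes \cite{DGHH} review \cite{SW} and record the open case of the expel problem.

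\subsubsection{Graph Wasserstein distances}
The discrete distances are due to Maas \cite{Maas}, Mielke \cite{Mielke}, and Chow, Huang, Li and Zhou \cite{CHLZ}. Their convergence to $W_2$ is studied in \cite{GM,GT}, and their Hamilton--Jacobi duality in \cite{EMW,GLM}. Ishida and Lavenant \cite{IL} use the dual problem to obtain a rate for a different discretization of dynamic transport.

\subsubsection{Other related work}
Errors of order $\eps\log(1/\eps)$ also occur for entropic optimal transport \cite{CPT} and for vanishing viscosity in quadratic Hamilton--Jacobi equations \cite{CD}. In the latter problem, too, they replace an earlier rate $\sqrt\eps$. The analogy guided our computation: under \eqref{eq:smooth} the excess action is formally an anisotropic Fisher information, as in the fluid formulation of the Schr\"odinger problem \cite{CGP}. The $C^{1,1}$ regularity used in Section \ref{sec:HJ} is the classical effect of inf-convolution on a semiconvex function \cite{LL}.

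\section{Preliminaries}

We write $c,C$ for positive constants which depend only on $d,\eta,\theta$ (and on $\ell$ in Section \ref{sec:expel}) and may change between occurrences. The letter $e$ denotes a unit vector, except in exponentials.

\subsection{Weight kernel and interpolation}

\begin{assumption}\label{as:eta}
The function $\eta:(0,\infty)\to[0,\infty)$ is nonincreasing, is positive and continuous on $(0,1)$, and vanishes on $[1,\infty)$. Moreover $M_2<\infty$.
\end{assumption}

\begin{assumption}\label{as:theta}
The function $\theta:[0,\infty)^2\to[0,\infty)$ is continuous, $C^1$ on $(0,\infty)^2$, symmetric, concave, positively $1$-homogeneous and nondecreasing in each variable, with $\theta(1,1)=1$.
\end{assumption}

It follows that $\min(a,b)\le\theta(a,b)\le(a+b)/2$. Hence $\omega$ is even and convex, and $0\le\omega(r)\le|r|$. The connectedness constant $\int_0^1\theta(1-r,1+r)^{-1/2}dr$ used in \cite{SW} is then automatically finite.

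Let $G=\{(x,y):0<|x-y|<1\}$. We describe an edge $(x,y)\in G$ also by its midpoint $m=(x+y)/2$ and its jump $z=y-x$, and we write $\on\phi=\phi(y)-\phi(x)$. For a finite measure $\rho\ge0$ on $\R^d$, define on $G$
\[
\rho^-=\rho\otimes\mathrm{Leb},\quad\rho^+=\mathrm{Leb}\otimes\rho,\quad\bar\rho=\frac{\rho^-+\rho^+}2,\quad r=\frac{d(\rho^--\rho^+)}{d(\rho^-+\rho^+)},
\]
and
\[
\hat\rho=\theta\Big(\frac{d\rho^-}{d\bar\rho},\frac{d\rho^+}{d\bar\rho}\Big)\bar\rho=(1-\omega(r))\,\bar\rho .
\]
The map $\rho\mapsto\hat\rho$ is monotone and $1$-homogeneous. If $\rho$ has a density, then $\hat\rho$ has density $\theta(\rho(x),\rho(y))$.

\subsection{Action and nonlocal Wasserstein metric}

\begin{defn}[\cite{Erbar,SW}]
$\cW_{\eta,\theta}^2(\mu,\nu)$ is the infimum of $\frac12\int_0^1\iint_G|d\bj_t/d\hat\rho_t|^2\,\eta\,d\hat\rho_t\,dt$ over narrowly continuous curves $\rho_t$ of probability measures from $\mu$ to $\nu$ and Borel families $\bj_t$ of locally finite signed measures on $G$, with $\bj_t\ll\hat\rho_t$ for a.e.\ $t$, such that
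\[
\frac d{dt}\int\phi\,d\rho_t=\frac12\iint_G\on\phi\;\eta\,d\bj_t\qquad\text{weakly, for all }\phi\in C_c^\infty(\R^d).
\]
\end{defn}

\begin{fact}[{\cite[Section 4]{Erbar}, \cite[Sections 2.4 and 3.3]{SW}}]\label{fact}
$\cW_{\eta,\theta}$ is symmetric, satisfies the triangle inequality, and is jointly lower semicontinuous for narrow convergence. For every coupling $\pi$ of $\mu$ and $\nu$ it satisfies the disintegration inequality
\[
\cW_{\eta,\theta}^2(\mu,\nu)\le\int\cW_{\eta,\theta}^2(\delta_x,\delta_y)\,d\pi(x,y).
\]
\end{fact}

The distance is invariant under rigid motions. If $\mu',\nu'$ are the images of $\mu,\nu$ under $x\mapsto x/\eps$, a change of variables gives
\begin{equation}\label{eq:scaling}
\cD_\eps(\mu,\nu)=\eps\,\cD_1(\mu',\nu'),\qquad W_2(\mu,\nu)=\eps\,W_2(\mu',\nu').
\end{equation}
So we work with $\cD:=\cD_1$. Let $J(z)=\frac d{M_2}\eta(|z|)$. Then
\begin{equation}\label{eq:moments}
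\int z\otimes z\,J\,dz=\mathrm{Id},\qquad A:=\int(z\cdot e)^2\,z\otimes z\,J\,dz=\frac{M_4}{(d+2)M_2}(\mathrm{Id}+2e\otimes e).
\end{equation}
In particular $c_*=\frac12\sqrt\kappa\,\tr A^{1/2}$. Since $\cW_{a\eta,\theta}=a^{-1/2}\cW_{\eta,\theta}$, we have $\cD=\cW_{2J,\theta}$. From now on a \emph{solution} is a pair $(\rho_t,\bj_t)$ with $\frac d{dt}\int\phi\,d\rho_t=\iint\on\phi\,J\,d\bj_t$, and its action is $\cA(\rho,\bj)=\iint|d\bj/d\hat\rho|^2J\,d\hat\rho$. For every $T>0$,
\begin{equation}\label{eq:T}
\frac{\cD^2(\mu,\nu)}{T}=\inf\Big\{\int_0^T\cA(\rho_t,\bj_t)\,dt:\ \rho_0=\mu,\ \rho_T=\nu\Big\}.
\end{equation}
We also set
\[
\cE(\rho,\phi)=\iint(\on\phi)^2J\,d\hat\rho,\qquad\Gamma(\phi)(x)=\int(\phi(x+z)-\phi(x))^2J(z)\,dz .
\]
By the Cauchy--Schwarz inequality and the formula for $\hat\rho$,
\begin{equation}\label{eq:CS}
\iint|\on\phi|\,J\,d|\bj|\le\sqrt{\cA(\rho,\bj)\,\cE(\rho,\phi)},\qquad
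\cE(\rho,\phi)=\int\Gamma(\phi)\,d\rho-\iint(\on\phi)^2\omega(r)J\,d\bar\rho .
\end{equation}

\section{Metric structure and the expel problem}\label{sec:expel}

\subsection{Global upper bounds}

\begin{lemma}\label{lem:line}
Let $\mu,\nu$ be probability measures with $|\int\phi\,d(\nu-\mu)|\le K\cE(\mu+\nu,\phi)^{1/2}$ for all $\phi\in C_c^\infty(\R^d)$. Then $\mu_s=(1-s)\mu+s\nu$ satisfies
\[
\cD(\mu_a,\mu_b)\le K\int_a^b\frac{ds}{\sqrt{\min(s,1-s)}}\le3K\qquad(0\le a\le b\le1).
\]
The hypothesis holds with $K=C\sqrt M$ if $\mu,\nu$ have densities bounded by $M$ and $|x-y|\le3/4$ for $\mu\otimes\nu$-a.e.\ $(x,y)$.
\end{lemma}

\begin{proof}
Let $\tau=\mu+\nu$. By the Riesz representation theorem there is $v$ with $\iint v^2J\,d\hat\tau\le K^2$ and $\int\phi\,d(\nu-\mu)=\iint\on\phi\,vJ\,d\hat\tau$. So $(\mu_s,v\hat\tau)$ is a solution. Since $\hat\mu_s\ge\min(s,1-s)\hat\tau$, its action is at most $K^2/\min(s,1-s)$. Reparametrize time so that this bound becomes constant.

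In the last case $\hat\tau\ge\min(\mu(x),\nu(y))\ge\mu(x)\nu(y)/M$, and $J\ge c$ on the relevant edges. Jensen's inequality gives the hypothesis.
\end{proof}

\begin{lemma}\label{lem:crude}
If $\theta(1,0)>0$, then \eqref{E} holds. If \eqref{E} holds, then $\cD\le C(1+W_2)$ on $\cP_2(\R^d)$.
\end{lemma}

\begin{proof}
We have $\cE(\delta_0+\fm,\phi)\ge\theta(1,0)\int(\phi(z)-\phi(0))^2J\,dz\ge c\,\theta(1,0)|\int\phi\,d(\fm-\delta_0)|^2$. So Lemma \ref{lem:line} gives the first claim. By the same lemma, translating $\fm$ by at most $1/4$ costs at most $C$. Under \eqref{E} the triangle inequality then gives $\cD(\delta_x,\delta_y)\le C(1+|x-y|)$, and we conclude by disintegration.
\end{proof}

\subsection{The integral test}

We use the coordinate $u(x)=d\log(8/|x|)$. Thus $u>1$ on $B(0,2)$, and $dx$ is a multiple of $e^{-u}du$ times the uniform measure on the unit sphere. Put $g(s)=\theta(1,e^{-s})$, which is nonincreasing. Then $H(u)/u^3=\int_0^1s^2g(us)\,ds$ is nonincreasing, so $H(2u)\le8H(u)$. Define
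\[
\bar b(u)=(\ell(u)H(u))^{-1/2},\qquad a_n=2^n\,\bar b(2^n).
\]
The function $\bar b$ is nonincreasing and $\bar b(u)\le C\bar b(2u)$. Hence $I<\infty$ if and only if $\sum a_n<\infty$.

\begin{proof}[Proof of Proposition \ref{prop:expel}(i)]
For large $U$, let $\mu_U$ be the radial probability measure under which $u$ is uniform on $[U,2U]$. We claim that
\begin{equation}\label{eq:block}
\cD(\mu_U,\mu_{2U})\le CU\bar b(U).
\end{equation}
Given $\phi\in C_c^\infty$, let $\Phi(v)$ be its mean on the sphere $\{u=v\}$, and put
\[
\Delta(s)^2=\int_U^{4U-s}(\Phi(v+s)-\Phi(v))^2\,dv .
\]
The density of $\mu_U+\mu_{2U}$ is at least $ce^u/U$ on $\{U\le u\le4U\}$. Consider two points of this set with $u(y)=v$ and $u(x)=v+s$, $s>0$. The interpolated density is at least $ce^{v+s}g(s)/U$. Since $|x-y|\le2|y|$, we also have $J\ge ce^v\ell(U)$. Jensen's inequality in the angular variables gives
\begin{equation}\label{eq:blockE}
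\cE(\mu_U+\mu_{2U},\phi)\ge\frac{c\,\ell(U)}U\int_0^Ug\,\Delta^2\,ds .
\end{equation}

The function $\Delta$ is subadditive, so $\Delta(s)\le\frac2s\int_0^s\Delta$. Given $0<k\le U$, take $n=\lceil U/k\rceil$ and $s=U/n\in[k/2,k]$. Then $\Delta(U)\le n\Delta(s)$, and therefore
\[
\Delta(U)^2\int_0^ks^2\,ds\le CU^2\int_0^k\Delta^2\,ds .
\]
On $[0,U]$ the function $g$ is a positive mixture of indicators of intervals $[0,k]$. It follows that $\Delta(U)^2H(U)\le CU^2\int_0^Ug\Delta^2$. Finally,
\[
\Big|\int\phi\,d(\mu_{2U}-\mu_U)\Big|=\frac1{2U}\Big|\int_U^{2U}\big(\Phi(v+U)+\Phi(v+2U)-2\Phi(v)\big)dv\Big|\le\frac{3\Delta(U)}{2\sqrt U}.
\]
Together with \eqref{eq:blockE} and Lemma \ref{lem:line}, these bounds prove \eqref{eq:block}.

Since $\mu_U\to\delta_0$ narrowly, lower semicontinuity gives $\cD(\delta_0,\mu_{2^N})\le C\sum_{n\ge N}a_n$, which tends to $0$ as $N\to\infty$. Also $\cD(\mu_{2^N},\fm)<\infty$ for large $N$, by Lemma \ref{lem:line}.
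\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:expel}(ii)]
Here $\theta(1,0)=0$, since otherwise $H\ge cu^3$ and $I<\infty$. Let
\[
S=\{n\ge1:H(2^n)\le6H(2^{n-1})\}.
\]
For $n\ge1$ outside $S$ we have $a_n\le\frac2{\sqrt6}a_{n-1}$. Hence $\sum_{n\in S}a_n=\infty$. Fix $n_0$ with $2^{n_0}\ge d\log8$, and for $N\ge n_0$ set
\[
b=\sum_{n\in S,\ n_0\le n\le N}\bar b(2^n)\,\mathbf 1_{[2^n,2^{n+1})},\qquad\phi(x)=\int_{-\infty}^{u(x)}b .
\]
Then $b\le C\bar b$, and $\phi$ is Lipschitz, constant near $0$, and supported in the closed unit ball. We claim that $\cE(\rho,\phi)\le C$ for all probability measures $\rho$, uniformly in $N$. Given this, \eqref{eq:CS} and Lemma \ref{lem:test} yield $\phi(0)-\int\phi\,d\nu\le C\cD(\delta_0,\nu)$. If $\nu\ne\delta_0$, the left side tends to infinity with $N$, and we are done.

Since $\theta(1,0)=0$, edges with an endpoint at $0$ are $\hat\rho$-null. By symmetry it suffices to consider edges with $0<|x|<|y|<2$. Write $w=u(x)$, $v=u(y)$ and $s=w-v$, so that $|\on\phi|\le Cs\,\bar b(v)$. For $p,q\ge0$,
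\[
\theta(p,q)\le p\,g(s/2)+q\,e^{s/2},
\]
as one sees by distinguishing whether $q\le pe^{-s/2}$. So it is enough to bound, uniformly in $x$ and $y$ respectively,
\[
\int_{|y|>|x|}(\on\phi)^2g(s/2)J\,dy\qquad\text{and}\qquad\int_{|x|<|y|}(\on\phi)^2e^{s/2}J\,dx .
\]

On edges with $|y|\le2|x|$ both weights are bounded, and $s\le C|z|/|y|$. The doubling of $\ell$ gives $\int_{|z|\le2|y|}|z|^2J\le C|y|^2\ell(v)$. The values of $\bar b$ and $\ell$ at $v$ and $w$ are comparable. So these edges contribute at most $C\sup\bar b^2\ell\le C$ to either integral.

On the remaining edges $|z|\ge|y|/2$, so $J\le Ce^v\ell(v)$. Their contribution to the second integral is at most $C\bar b(v)^2\ell(v)\int_0^\infty s^2e^{-s/2}ds\le C$. Their contribution to the first is at most
\[
C\int_1^w\Big(\int_v^wb\Big)^2g\Big(\frac{w-v}2\Big)\ell(v)\,dv .
\]
The range $v\ge w/2$ gives at most $C\bar b(w)^2\ell(w)H(w)=C$. For $v<w/2$ we use $g(w/4)\le CH(w)/w^3$. By the monotonicity of $\ell$ and Hardy's inequality,
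\[
\int_1^w\Big(\int_v^wb\Big)^2\ell(v)\,dv\le4\int_1^wv^2b^2\ell\,dv\le C\sum_{n\in S,\ 2^n\le w}\frac{8^n}{H(2^n)}\le\frac{Cw^3}{H(w)} .
\]
The last step holds because $8^n/H(2^n)$ is nondecreasing and grows by a factor of at least $4/3$ at each $n\in S$. This proves the claim.
\end{proof}

\section{Exact Nonlocalization}\label{sec:upper}

\subsection{Travelling solutions of the nonlocal continuity equation}

We use a midpoint variant of the construction in \cite[Section 4.1]{SW}. Define an even measure $\zeta$ on $B(0,1/2)$ by
\[
\int\phi\,d\zeta=\int_{|z|<1}\phi(z/2)\int_{|z|}^1\frac d{M_2}\,s\,\eta(s)\,ds\,dz .
\]
For smooth $\phi$, the divergence theorem gives
\[
\int_{|z|=s}z\,\big(\phi(m+\tfrac z2)-\phi(m-\tfrac z2)\big)\,dS(z)=s\int_{|z|<s}\nabla\phi(m+\tfrac z2)\,dz .
\]
Integrating against the radial profile of $J$, we obtain
\begin{equation}\label{eq:zeta}
\int z\,\big(\phi(m+\tfrac z2)-\phi(m-\tfrac z2)\big)J(z)\,dz=(\zeta*\nabla\phi)(m).
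\end{equation}
A linear $\phi$ shows that $\zeta$ is a probability measure.

Let $q=e^{-V}$ be a probability density which is either a centred Gaussian or proportional to $\exp(-\sqrt{1+|y|^2})$. Let $\sigma_t\ge1$ be Lipschitz with $|\dot\sigma|\le2$. In the rest of this subsection $y=(m-te)/\sigma_t$. Put
\[
f_t(m)=\sigma_t^{-d}q(y),\qquad v_t(m)=e+\dot\sigma_ty .
\]
Then $\partial_tf+\operatorname{div}(fv)=0$. By \eqref{eq:zeta}, the pair
\[
\rho_t=\zeta*f_t,\qquad d\bj_t=z\cdot v_t(m)\,f_t(m)\,dm\,dz
\]
is a solution of the nonlocal continuity equation.

\begin{lemma}\label{lem:action}
Write $\cA_t=\cA(\rho_t,\bj_t)$. In the following, constants may depend on $q$.
\begin{enumerate}[(i)]
\item If $q\propto\exp(-\sqrt{1+|y|^2})$, then $\cA_t\le1+C\big(\dot\sigma^2+\sigma^{-4}+\omega(1/\sigma)\big)$.
\item If $q$ is Gaussian with covariance $\Sigma$ and \eqref{eq:smooth} holds, then
\[
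\cA_t\le1+\dot\sigma^2\tr\Sigma+\frac{\kappa}{4\sigma^2}\tr(A\Sigma^{-1})+C\big(|\dot\sigma|\sigma^{-2}+\sigma^{-3}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Xi$ denote any function of the form $C\exp(C|\nabla V(y)|)$. For both profiles, $(1+|y|^2)\Xi$ is integrable against $q$. Since $D^2V$ is bounded, for $|w|\le1$ we have
\[
\Xi^{-1}\le f(m+w)/f(m)\le\Xi,\qquad|D^2f(m+w)|\le\Xi\sigma^{-2}f(m).
\]
As $\zeta$ has mean zero, it follows that
\[
\Xi^{-1}\le\frac{\rho(m\pm z/2)}{f(m)}=1\mp\frac{z\cdot\nabla V(y)}{2\sigma}+O(\Xi\sigma^{-2}).
\]
We identify $\bar\rho$ and $\hat\rho$ with their densities and put $a=\bar\rho/f(m)$ and $p=\hat\rho/f(m)=a(1-\omega(r))$. Then
\begin{equation}\label{eq:r}
a=1+O(\Xi\sigma^{-2}),\qquad r=\frac{z\cdot\nabla V(y)}{2\sigma}+O(\Xi\sigma^{-2}),\qquad a\ge p\ge\Xi^{-1}.
\end{equation}
In particular $\omega(r)\le\Xi/\sigma$. From $1/p=1+(1-p)+(1-p)^2/p$ we get
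\[
\frac1p\le1+(1-a)+\omega(r)+\Xi\big(\sigma^{-4}+\sigma^{-1}\omega(r)\big).
\]
We insert this into $\cA_t=\iint(z\cdot v)^2p^{-1}fJ\,dm\,dz$ and use
\[
(z\cdot v)^2=(z\cdot e)^2+O\big(|\dot\sigma|(1+|y|^2)|z|^2\big).
\]
The term $1$ contributes $\int|v|^2f=1+\dot\sigma^2\int|y|^2q$. For every $z$ we have $\int(1-a)f\,dm=\int(f-\bar\rho)\,dm=0$, so the term $1-a$ contributes only $O(|\dot\sigma|\sigma^{-2})$. Hence
\begin{multline*}
\cA_t\le1+\dot\sigma^2\int|y|^2q+C\big(|\dot\sigma|\sigma^{-2}+\sigma^{-4}\big)\\
+\iint\Big[(z\cdot e)^2+\big(|\dot\sigma|+\sigma^{-1}\big)(1+|y|^2)\,\Xi\,|z|^2\Big]\omega(r)fJ\,dm\,dz .
\end{multline*}

In case (i), $\Xi$ is bounded. Moreover $\log f$, and hence $\log\rho$, is $\sigma^{-1}$-Lipschitz. So $|r|\le1/\sigma$ and $\omega(r)\le\omega(1/\sigma)$, which gives (i).

In case (ii), \eqref{eq:r} gives $\omega(r)=\kappa(z\cdot\nabla V)^2/(4\sigma^2)+O(\Xi\sigma^{-3})$. Now use $\int\nabla V\otimes\nabla V\,q=\Sigma^{-1}$ and \eqref{eq:moments}.
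\end{proof}

\subsection{Sharp upper bounds on the nonlocal Wasserstein distance}

\begin{prop}\label{prop:upper}
Assume \eqref{E}. For $\mu,\nu\in\cP_2(\R^d)$ and $L=W_2(\mu,\nu)$,
\[
\cD(\mu,\nu)\le L+CF(L).
\]
If \eqref{eq:smooth} holds, then $\cD(\mu,\nu)\le L+c_*\log(1+L)+C$.
\end{prop}

\begin{proof}
Assume $L>0$, and first let $\mu=\delta_0$ and $\nu=\delta_{Le}$. On $[0,L]$ put $\tau=1+\min(t,L-t)$. We take $\sigma$ to be a fixed function of $\tau$. Then $\rho_0$ does not depend on $L$, and $\rho_L$ is its translate by $Le$. By Lemma \ref{lem:crude}, $\cD(\delta_0,\rho_0)=\cD(\rho_L,\delta_{Le})\le C$. By \eqref{eq:T}, a bound $\int_0^L\cA_t\,dt\le L+2Y$ with $Y\ge0$ therefore implies $\cD(\delta_0,\delta_{Le})\le L+Y+C$.

For the first estimate use Lemma \ref{lem:action}(i) with
\[
\sigma=\tau\sqrt{h(\tau)}+\tau^{1/3}.
\]
By Lemma \ref{lem:h}, $\omega(1/\sigma)\le h(\tau)$ and $|\dot\sigma|\le\sqrt{h(\tau)}+\frac13\tau^{-2/3}\le2$. Thus $\cA_t\le1+C(h(\tau)+\tau^{-4/3})$, and we may take $Y=CF(L)$.

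Now assume \eqref{eq:smooth}. If $\kappa=0$, then $F$ is bounded and there is nothing more to prove. If $\kappa>0$, use Lemma \ref{lem:action}(ii) with $\sigma=\sqrt\tau$ and $\Sigma=\sqrt\kappa A^{1/2}$. Then $\tr\Sigma=\kappa\tr(A\Sigma^{-1})=2c_*$, so
\[
\cA_t\le1+c_*/\tau+C\tau^{-3/2}.
\]
We may take $Y=c_*\log(1+L)+C$.

For general $\mu,\nu$, apply the disintegration inequality to an optimal coupling $\pi$, followed by Minkowski's inequality in $L^2(\pi)$. The error terms are controlled by
\[
F(s)\le F(L)(1+s/L),\qquad\log(1+s)\le\log(1+L)+s/L,
\]
with $s=|x-y|$. The first of these follows from the concavity and monotonicity of $F$.
\end{proof}

\section{Nonlocal Hamilton--Jacobi Subsolutions}\label{sec:HJ}

We need only the easy half of Hamilton--Jacobi duality; compare \cite{EMW} and \cite[Section 5]{SW}. Call $\phi\in C^1([a,b]\times\R^d)$ \emph{admissible} if $(|\phi|+|\partial_t\phi|+|\nabla\phi|^2)/(1+|x|^2)$ is bounded.

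\begin{lemma}\label{lem:dual}
Let $\phi$ be admissible, and let $\lambda>0$ and $k$ be continuous on $[a,b]$. Suppose that
\[
2\int\partial_t\phi_t\,d\rho+\lambda(t)\,\cE(\rho,\phi_t)\le-k(t)\qquad\text{for all }t\text{ and all }\rho\in\cP_2(\R^d).
\]
Then for $\mu,\nu\in\cP_2(\R^d)$,
\[
\frac{\cD^2(\mu,\nu)}{\int_a^b\lambda\,dt}\ge2\int\phi_b\,d\nu-2\int\phi_a\,d\mu+\int_a^bk\,dt .
\]
\end{lemma}

\begin{proof}
Take a solution on $[0,1]$ from $\mu$ to $\nu$ with total action $Y<\infty$. Reparametrize it on $[a,b]$ by $t\mapsto\int_a^t\lambda/\int_a^b\lambda$. The new action $\cA_t$ satisfies $\int_a^b\cA_t/\lambda\,dt=Y/\int_a^b\lambda$. By Lemma \ref{lem:test} and \eqref{eq:CS},
\[
2\int\phi_b\,d\nu-2\int\phi_a\,d\mu\le\int_a^b\Big(2\int\partial_t\phi_t\,d\rho_t+\lambda\,\cE(\rho_t,\phi_t)+\frac{\cA_t}\lambda\Big)dt .
\]
Use the hypothesis and minimize over solutions.
\end{proof}

\subsection{A lower bound for arbitrary measures}

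\begin{prop}\label{prop:lower}
For all $\mu,\nu\in\cP_2(\R^d)$ we have $W_2(\mu,\nu)\le\cD(\mu,\nu)+C$.
\end{prop}

\begin{proof}
We may assume $L=W_2(\mu,\nu)\ge3$. By Kantorovich duality \cite[Theorem 2.9]{Villani} there is a proper lower semicontinuous convex function $u$, with $u\in L^1(\mu)$ and $u^*\in L^1(\nu)$, such that $\int u\,d\mu+\int u^*d\nu$ is the maximum of $\int x\cdot y\,d\pi$ over couplings. Put
\[
\phi_0(x)=\frac{u(x)-|x|^2/2}L,\qquad\phi_t(x)=\inf_y\Big\{\phi_0(y)+\frac{|x-y|^2}{2t}\Big\}\quad(0<t\le L).
\]
Then $\phi_L=(|x|^2/2-u^*)/L$, so $\int\phi_L\,d\nu-\int\phi_0\,d\mu=L/2$. Since $\phi_t$ is nonincreasing in $t$,
\begin{equation}\label{eq:gain}
\int\phi_{L-1}\,d\nu-\int\phi_1\,d\mu\ge L/2 .
\end{equation}

For $0<t<L$ we have $\phi_t(x)=|x|^2/(2t)-u_t^*(x/t)$, where $u_t=u/L+\frac12(\frac1t-\frac1L)|\cdot|^2$ is strongly convex. So the minimizer defining $\phi_t(x)$ is unique and continuous in $(t,x)$. Consequently $\phi$ is $C^1$, and
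\[
2\partial_t\phi+|\nabla\phi|^2=0,\qquad-\frac1{L-t}\le D^2\phi_t\le\frac1t .
\]

On $[1,L-1]$ put $\tau=t(L-t)/L$. Then $\|D^2\phi_t\|_\infty\le1/\tau$, $|\dot\tau|\le1$, $\tau\ge1/2$, and $\int_1^{L-1}\tau^{-4/3}dt\le C$. Let $Z$ be a standard Gaussian vector and define
\[
\psi_t(x)=\mathbb E\,\phi_t(x+\sigma Z),\qquad\sigma=\tau^{1/3}.
\]
This function is admissible. We have $|\psi_t-\phi_t|\le C$ for $t\in\{1,L-1\}$, and
\[
\|D^2\psi_t\|_\infty\le1/\tau,\qquad\|D^3\psi_t\|_\infty\le C/(\tau\sigma)=C\tau^{-4/3}.
\]
Since $\mathbb EZ=0$, we also have $|\mathbb E[Z\cdot\nabla\phi_t(x+\sigma Z)]|\le d\sigma/\tau$. Jensen's inequality now gives
\[
2\partial_t\psi+|\nabla\psi|^2\le2d\,|\dot\sigma|\sigma/\tau\le C\tau^{-4/3}.
\]

Let $R(z)=\psi(x+z)-\psi(x)-z\cdot\nabla\psi(x)$. Then $|R(z)|\le|z|^2/\tau$ and $|R(z)-R(-z)|\le C\tau^{-4/3}|z|^3$. As $J$ is even,
\[
\Gamma(\psi)=|\nabla\psi|^2+\int z\cdot\nabla\psi\,\big(R(z)-R(-z)\big)J\,dz+\int R^2J\,dz\le(1+b)|\nabla\psi|^2+b,
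\]
with $b=C\tau^{-4/3}$. For $\lambda=1/(1+b)$ we obtain $2\partial_t\psi+\lambda\Gamma(\psi)\le C\tau^{-4/3}$, and $\int_1^{L-1}\lambda\,dt\ge L-C$. Since $\cE(\rho,\psi)\le\int\Gamma(\psi)\,d\rho$, Lemma \ref{lem:dual} and \eqref{eq:gain} give $\cD^2(\mu,\nu)\ge(L-C)^2$ whenever $L\ge C$.
\end{proof}

\subsection{An uncertainty principle}

The preceding proof discarded the defect term in \eqref{eq:CS}. We now show that this term must be large when $\rho$ is concentrated. For $0<\beta\le1$, $|\alpha|\le\beta$ and $\rho\in\cP_2(\R^d)$, define
\[
\cU(\rho)=\beta^2\int|x|^2d\rho+\iint w^2\,\omega(r)J\,d\bar\rho,\qquad w=z\cdot(e+\alpha m).
\]

\begin{lemma}\label{lem:unc}
We have $\cU(\rho)\ge c\,h(1/\beta)-\beta^2$. If \eqref{eq:smooth} holds with $\kappa>0$, then also $\cU(\rho)\ge2c_*\beta-C\beta^{6/5}$.
\end{lemma}

\begin{proof}
If $|\Psi(m,z)|/|z|^2$ is bounded, the definitions of $r$ and $\bar\rho$ give
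\begin{align}
\iint\Psi\,rJ\,d\bar\rho&=\frac12\iint\big[\Psi(x+\tfrac z2,z)-\Psi(x-\tfrac z2,z)\big]J\,dz\,d\rho(x),\label{eq:odd}\\
\iint\Psi J\,d\bar\rho&=\frac12\iint\big[\Psi(x+\tfrac z2,z)+\Psi(x-\tfrac z2,z)\big]J\,dz\,d\rho(x).\label{eq:even}
\end{align}
Fix a smooth $\gamma:\R^d\to[0,1]$ which equals $1$ on $B(0,1)$ and vanishes outside $B(0,2)$.

\emph{First estimate.} Let $s^2=1+\int|x|^2d\rho$ and $R=Ks$, where $K\ge2$ is a constant chosen below. If $\beta R>1/8$, then $\cU+\beta^2\ge(8K)^{-2}$, which suffices because $h\le2$. So assume $\beta R\le1/8$. Let
\[
\mathcal C=\{z:|z\cdot e|\ge|z|/2\},\qquad\Omega=\{|m|\le2R,\ z\in\mathcal C\}.
\]
On $\Omega$ we have $|w|\ge|z|/4$. Apply \eqref{eq:odd} to
\[
\Psi=\mathbf 1_{\mathcal C}(z)\,|z|^2(z\cdot e)\,\gamma(m/R)\,(m\cdot e).
\]
The function $\gamma(m/R)(m\cdot e)$ is $C$-Lipschitz and equals $m\cdot e$ for $|m|\le R$. Therefore
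\[
\iint\Psi\,rJ\,d\bar\rho\ge\frac12\int_{\mathcal C}|z|^2(z\cdot e)^2J\,dz-C\rho(|x|>R/2).
\]
Since $\rho(|x|>R/2)\le4/K^2$, we can fix $K$ so that the right side is at least a positive constant.

Now $|\Psi|\le2R|z|^2\mathbf 1_\Omega$, and $\Lambda=d^{-1}|z|^2J\bar\rho$ is a probability measure. Hence $\int\mathbf 1_\Omega|r|\,d\Lambda\ge c_1/s$ for a constant $c_1\in(0,1]$. By Jensen's inequality, $\int_\Omega\omega(r)\,d\Lambda\ge\omega(c_1/s)$. We conclude that
\[
\cU+\beta^2\ge\beta^2s^2+\tfrac1{16}\,\omega(c_1/s)\ge\min(c_1^2,\tfrac1{16})\,h(1/\beta).
\]

\emph{Second estimate.} We may assume $\int|x|^2d\rho\le2c_*/\beta$. By \eqref{eq:smooth} and convexity, $\omega(r)\ge cr^2$ on $[-1,1]$. So the maximum of $pr-\omega(r)$ is attained where $|r|\le C|p|$, and
\begin{equation}\label{eq:young}
\omega(r)\ge pr-\frac{p^2}{4\kappa}-C|p|^3\qquad(p\in\R,\ |r|\le1).
\end{equation}
We use this with
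\[
p=\beta\,z\cdot\xi(m),\qquad\xi(m)=\gamma(m/R)\,Qm,\qquad Q=2\sqrt\kappa\,A^{-1/2},\qquad R=2\beta^{-3/5}.
\]
The field $\xi$ is $C$-Lipschitz, $|p|\le C\beta R$, and $\beta R\le2$. On the support of $\xi$ we have $w^2=(z\cdot e)^2+O(\beta R|z|^2)$. We multiply \eqref{eq:young} by $w^2J$ and integrate its three terms against $\bar\rho$.

For the first term, note that
\[
z\cdot\nabla_m(w^2p)=\beta w^2\,z\cdot D\xi\,z+2\alpha|z|^2wp .
\]
This is $O(\beta|z|^2)$ everywhere, and for $|m|\le R$ it equals $\beta(z\cdot e)^2\,z\cdot Qz+O(\beta^2R|z|^2)$. By \eqref{eq:odd} and Chebyshev's inequality,
\[
\iint w^2p\,rJ\,d\bar\rho\ge\frac\beta2\tr(AQ)-C\beta^2R-C\beta\rho(|x|>R/2)\ge2c_*\beta-C(\beta^2R+R^{-2}).
\]
For the second term, at $m=x\pm z/2$ we have
\[
w^2p^2\le\beta^2(z\cdot e)^2(z\cdot Qx)^2+C(\beta^2R+\beta^3R^3)|z|^2 .
\]
Since $QAQ=4\kappa\,\mathrm{Id}$, identity \eqref{eq:even} gives
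\[
\frac1{4\kappa}\iint w^2p^2J\,d\bar\rho\le\beta^2\int|x|^2d\rho+C(\beta^2R+\beta^3R^3).
\]
The third term contributes at most $C\beta^3R^3$. The second moment cancels against the one in $\cU$. Each of $\beta^2R$, $R^{-2}$ and $\beta^3R^3$ is $O(\beta^{6/5})$, and the estimate follows.
\end{proof}

\subsection{Matching lower bounds for Dirac masses}

When $F$ is bounded, the uncertainty principle gives nothing beyond the error terms. The next lemma covers that case.

\begin{lemma}\label{lem:gap}
For $L\ge1$ we have $\cD^2(\delta_0,\delta_{Le})\ge L^2+cL$.
\end{lemma}

\begin{proof}
Suppose not. By \eqref{eq:T}, for every $\delta>0$ there are $L\ge1$ and a solution on $[0,L]$ from $\delta_0$ to $\delta_{Le}$ with total action at most $L+\delta$. Write $\bj_t=(z\cdot e+v_t)\bar\rho_t$, and let $\|\cdot\|_t$ be the norm of $L^2(J\bar\rho_t)$. Then $\|z\cdot e\|_t=1$. Since $\hat\rho_t\le\bar\rho_t$, we have $\|z\cdot e+v_t\|_t^2\le\cA(\rho_t,\bj_t)$. The test function $x\cdot e$ shows that $\int_0^L\iint(z\cdot e)v_tJ\,d\bar\rho_t\,dt=0$. Hence $\int_0^L\|v_t\|_t^2dt\le\delta$.

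Let $\chi_t(\xi)=\int e^{i\xi\cdot x}d\rho_t$ and $\vartheta(\xi)=\int(z\cdot e)\sin(\xi\cdot z)J\,dz$. Testing with $e^{i\xi\cdot x}$ gives $|\partial_t\chi_t-i\vartheta\chi_t|\le|\xi|\,\|v_t\|_t$. Therefore
\[
|\chi_1(\xi)-e^{i\vartheta(\xi)}|\le|\xi|\sqrt\delta .
\]
Letting $\delta\to0$, L\'evy's continuity theorem shows that $e^{i\vartheta}$ is a characteristic function. It has modulus one, so it belongs to a Dirac mass and $\vartheta$ is linear. But $\vartheta(se)/s<1$ for $s>0$, while $\vartheta(se)/s\to1$ as $s\to0$. This is a contradiction.
\end{proof}

\begin{prop}\label{prop:dirac}
For $L\ge1$ we have $\cD(\delta_0,\delta_{Le})\ge L+cF(L)$. If \eqref{eq:smooth} holds, then $\cD(\delta_0,\delta_{Le})\ge L+c_*\log(1+L)-C$ for all $L\ge0$.
\end{prop}

\begin{proof}
On $[0,L]$ let
\[
\alpha=\frac12\Big(\frac1{1+t}-\frac1{1+L-t}\Big),\qquad\beta=\frac12\Big(\frac1{1+t}+\frac1{1+L-t}\Big).
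\]
Then $|\alpha|\le\beta\le1$, $\dot\alpha+\alpha^2=-\beta^2$ and $\int_0^L\beta\,dt=\log(1+L)$. Also $\int_0^L\beta^{6/5}dt\le C$. Consider the admissible function
\[
\phi_t(x)=x\cdot e-\frac t2+\frac{\alpha}2|x-te|^2 .
\]
It satisfies $\phi_L(Le)-\phi_0(0)=L/2$. Since $\phi_t$ is quadratic,
\[
\on\phi=z\cdot\big(e+\alpha(m-te)\big),\qquad\Gamma(\phi)=|\nabla\phi|^2+\frac{\alpha^2}4\int|z|^4J\,dz .
\]
Moreover $2\partial_t\phi+|\nabla\phi|^2=-\beta^2|x-te|^2$. If $\rho'$ is the translate of $\rho$ by $-te$, then \eqref{eq:CS} gives
\[
2\int\partial_t\phi\,d\rho+\cE(\rho,\phi)\le C\beta^2-\cU(\rho').
\]
We apply Lemma \ref{lem:dual} with $\lambda=1$, using the bounds of Lemma \ref{lem:unc}.

Since $1/\beta\le2(1+t)$, Lemma \ref{lem:h} gives $h(1/\beta)\ge h(1+t)/4$. The first bound therefore yields
\[
\cD^2(\delta_0,\delta_{Le})\ge L^2+L\,(cF(L)-C).
\]
For $L\ge1$, a suitable convex combination with Lemma \ref{lem:gap} gives $\cD^2\ge L^2+cLF(L)$. As $F(L)\le3L$, the first claim follows.

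Assume \eqref{eq:smooth}. If $\kappa=0$, the second claim follows from the first. If $\kappa>0$, the second bound of Lemma \ref{lem:unc} yields
\[
\cD^2(\delta_0,\delta_{Le})\ge L^2+2c_*L\log(1+L)-CL .
\]
Take square roots, noting that $\log^2(1+L)/L$ is bounded.
\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorems \ref{thm:rate} and \ref{thm:constant}]
By \eqref{eq:scaling} we may take $\eps=1$. The stated inequalities are Propositions \ref{prop:lower}, \ref{prop:upper} and \ref{prop:dirac}. If \eqref{E} fails, the pair $(\delta_0,\fm)$ is at infinite distance.

It remains to find a pair with $W_2>\cD$. Let $\mu,\nu$ be uniform on two disjoint closed balls inside $B(0,1/4)$, and put $\mu_s=(1-s)\mu+s\nu$. For $0<s\le1/4$, Lemma \ref{lem:line} gives $\cD(\mu_{1/2},\mu_{1/2+s})\le Cs$. Any coupling of these measures moves mass at least $s$ between the balls, so $W_2(\mu_{1/2},\mu_{1/2+s})\ge c\sqrt s$. Take $s$ small.
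\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:GH}]
The Gromov--Hausdorff distance is at most $\frac12\sup|\cD_\eps-W_2|$ and at least half the difference of the diameters. On $\cP(X)$ the diameter for $W_2$ is $R$. The diameter for $\cD_\eps$ is at least $\cD_\eps(\delta_x,\delta_y)$, where $x,y\in X$ and $|x-y|=R$. Apply Theorems \ref{thm:rate} and \ref{thm:constant}.
\end{proof}

\appendix
\section{Additional lemmas}

\begin{lemma}[Test functions]\label{lem:test}
Let $(\rho_t,\bj_t)_{t\in[a,b]}$ be a solution with finite total action and $\rho_a\in\cP_2(\R^d)$. Then the second moments of $\rho_t$ are bounded, and
\[
\int\phi_b\,d\rho_b-\int\phi_a\,d\rho_a=\int_a^b\Big(\int\partial_t\phi_t\,d\rho_t+\iint\on\phi_t\,J\,d\bj_t\Big)dt .
\]
This holds for every admissible $\phi$, and for every bounded Lipschitz $\phi$ independent of $t$.
\end{lemma}

\begin{proof}
As in \eqref{eq:CS}, $\iint|z|J\,d|\bj_t|\le\sqrt{d\,\cA(\rho_t,\bj_t)}$. By mollification, cutoff and dominated convergence, the identity therefore holds for compactly supported $C^1$ functions of $(t,x)$ and for bounded Lipschitz functions of $x$, on every subinterval.

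Apply it to $\phi_R=|x|^2/(1+|x|^2/R^2)$. Since $\sqrt{\phi_R}$ is $1$-Lipschitz, $\Gamma(\phi_R)\le C(1+\phi_R)$. By \eqref{eq:CS} and Gronwall's lemma, $\int\phi_R\,d\rho_t$ is bounded uniformly in $t$ and $R$. This bounds the second moments.

Consequently $\int_a^b\iint(1+|x|)|z|J\,d|\bj_t|\,dt<\infty$. If $\phi$ is admissible and $\gamma$ is a smooth cutoff, then $|\on(\gamma(\cdot/R)\phi)|$ is at most a constant times $(1+|x|)|z|$, uniformly in $R\ge1$. Let $R\to\infty$.
\end{proof}

\begin{lemma}[The rate function]\label{lem:h}
\leavevmode
\begin{enumerate}[(i)]
\item The function $h$ is nonincreasing, $t^2h(t)$ is nondecreasing, and $h(t)\le2t^{-2/3}$. The function $F$ is concave and nondecreasing, with $F(0)=1$.
\item The function $\sigma(t)=t\sqrt{h(t)}$ is Lipschitz, and satisfies $\sigma\ge1$, $\omega(1/\sigma)\le h$ and $0\le\sigma'\le\sqrt h$ a.e.
\item If $\omega(r)=O(|r|^p)$, then $h(t)=O(t^{-2p/(p+2)})$. If $\omega(r)\asymp|r|^p$, then $h(t)\asymp t^{-2p/(p+2)}$.
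\end{enumerate}
\end{lemma}

\begin{proof}
The monotonicity statements are immediate from the definition of $h$, and they give the properties of $F$. For (iii), take $s=t^{2/(p+2)}$ for the upper bound. For the lower bound, distinguish whether $s$ is larger or smaller than this value. The same choice with $p=1$, together with $\omega(r)\le|r|$, gives $h\le2t^{-2/3}$.

If $s$ attains the minimum defining $h(t)$, then $\sigma(t)\ge s\ge1$. Hence $\omega(1/\sigma)\le\omega(1/s)\le h$. Finally, $\sigma$ is nondecreasing and $\sigma/t$ is nonincreasing. So for $t'>t$ we have $0\le\sigma(t')-\sigma(t)\le(t'-t)\sqrt{h(t)}$.
\end{proof}

\end{document}
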